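\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\VASS}{\mathcal{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\prune}{\mathrm{prune}}

\title{Coverability in 1-VASS with Disequality Tests:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider paths in integer-weighted graphs whose running weight must stay
non-negative and must miss finitely many prescribed values at each vertex.
These are the valid runs of one-dimensional vector addition systems with
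states (1-VASS) with disequality tests. Almagor, Cohen, P\'erez,
Shirmohammadi and Worrell proved that coverability and unboundedness in this
model are decidable in polynomial time, with all numbers written in binary.
We give a shorter, self-contained proof. The algorithm is a forward search
that keeps polynomially many configurations at a time. Its correctness rests
on counting short arithmetic progressions of counter values along one optimal
run.
\end{abstract}

\section{Introduction}

This paper is about the following question. We are given a directed graph with
integer weights and a finite list of forbidden values at each vertex. Is there
a path between two given vertices along which the running weight is never
negative and never forbidden? Reading the running weight as a counter, this is
the coverability problem for 1-VASS with disequality tests. Numbers are given
in binary, so the shortest such path can be exponentially long.

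The complexity of questions of this kind depends on which tests the counter
admits. Reaching a given state is NP-complete with equality
tests~\cite{HKOW} and PSPACE-complete with comparisons to
constants~\cite{FJ}. Disequality tests arise in model checking flat Freeze
LTL~\cite{LMOPW}. For them, Almagor, Cohen, P\'erez, Shirmohammadi and
Worrell~\cite{ACPSW} showed that coverability and unboundedness are in~P.
Chistikov, Leroux, Sinclair-Banks and Waldburger~\cite{CLSW} later used this
theorem to place reachability of a given configuration in
$\mathrm{coNP}^{\mathrm{NP}}$.

The difficulty is that a larger counter value need not be a better one. The
proof in~\cite{ACPSW}, the only one we know of, works backwards. It obtains a
set of unbounded configurations as the limit of an increasing sequence of
sets. An induction over this sequence, with a case analysis on the order of
one cycle weight modulo another, bounds how far each set is from being upward
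closed in each residue class. Two path-shortening results and a separate
algorithm for runs of bounded length then make each stage computable.

We prove the same theorem with one forward search and one counting argument.
We assign to each configuration a distance from a witness of unboundedness,
where iterating a chosen positive cycle costs nothing. Given a configuration
$c$, we look at the larger counter values that have strictly greater distance,
and we count the short arithmetic progressions of a fixed difference $W$ among
them. Along an optimal run from $c$ this count falls by only a polynomial
amount in total, and at the end it is zero. Hence it was small to begin with.
This one estimate tells the search which configurations to keep and how many
rounds to run. Since $W$ is held fixed along the whole run, whatever cycles
the run uses, the losses simply add up. No sequence of sets has to be
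analysed, and no subroutine for short runs is needed.

Several ingredients come from~\cite{ACPSW}: the reduction to unboundedness,
the choice of one positive cycle per state, the resulting chains, the insight
that only the top of a chain matters, the pigeonhole argument on residues, and
pruning by residue classes, which is used there for runs of bounded length.
Following~\cite{CLSW}, we choose short cycles where~\cite{ACPSW} chooses
simple ones, because the existence of a positive simple cycle through a given
state is NP-complete. What is new is the distance, the counting argument of
Section~\ref{sec:worse}, and the search that they justify. We use no result
of~\cite{ACPSW,CLSW} without proof. Three routine proofs are in the appendix.

\section{Definitions}

We write $\NN=\{0,1,2,\ldots\}$.

\paragraph{1-VASS with Disequality Tests.}
A \emph{1-VASS with disequality tests} $\VASS=(Q,D,\Delta,w)$ consists of a
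finite set $Q$ of states, a cofinite set $D_q\subseteq\NN$ for each state~$q$,
a set $\Delta\subseteq Q\times Q$ of transitions, and weights
$w:\Delta\to\ZZ$. A \emph{configuration} is a pair $(q,x)\in Q\times\NN$. It
is \emph{valid} if $x\in D_q$ and \emph{forbidden} otherwise. The finite set
$F$ of forbidden configurations is listed in the input, and all numbers are in
binary. A state may have any number of forbidden values.

We write $(q,x)\le(q',x')$ if $q=q'$ and $x\le x'$. If moreover $x<x'$, then
$(q',x')$ is \emph{above} $(q,x)$. For $W\ge1$ we write
$(q,x)\equiv_W(q',x')$ if $q=q'$ and $x\equiv x'\pmod W$.

A \emph{run} of length $m$ is a sequence of configurations
$(q_0,x_0),\ldots,(q_m,x_m)$ with $(q_i,q_{i+1})\in\Delta$ and
$x_{i+1}=x_i+w(q_i,q_{i+1})$ for all $i<m$. Its \emph{weight} is $x_m-x_0$.
Thus a run has no negative counter values, but it may contain forbidden
configurations. If it contains none, it is \emph{valid}, and its last
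configuration is \emph{reachable} from its first.

\paragraph{Coverability and Unboundedness.}
Given $\VASS$ and states $s,t$, the \emph{Coverability Problem} is to decide
whether some configuration with state $t$ is reachable from $(s,0)$. The
\emph{Unboundedness Problem} is to decide whether $(s,0)$ is \emph{unbounded},
that is, whether infinitely many configurations are reachable from it. By the
following lemma, proved in Appendix~\ref{app:red}, it is enough to treat the
second problem.

\begin{lemma}\label{lem:red}
The Coverability Problem reduces in polynomial time to the Unboundedness
Problem.
\end{lemma}

\section{Unboundedness in Polynomial Time}

Throughout this section $\VASS$ and $s$ are fixed. We assume that $(s,0)$ is
valid, since otherwise nothing is reachable from it. All our bounds are
polynomials in
\[ N:=(|Q|+1)(|F|+1). \]

Let $Q_+$ be the set of states $q$ for which some run of length at most $|Q|$
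leads from a configuration $(q,x)$ to one above it. For $q\in Q_+$ let
$\theta_q$ be the least such $x$. Fix one such run from $(q,\theta_q)$, and
let $\gamma_q$ be the cycle it follows and $W_q>0$ its weight. Put
\[ \Conf_+:=\{(q,x) : q\in Q_+,\ x\ge\theta_q\}. \]
From any $(q,x)\in\Conf_+$, following $\gamma_q$ gives a run, though perhaps
not a valid one.

\begin{lemma}\label{lem:cycles}
The set $Q_+$, the thresholds $\theta_q$ and suitable cycles $\gamma_q$ can be
computed in polynomial time.
\end{lemma}

The proof is in Appendix~\ref{app:cycles}. Section~\ref{sec:delete} deals with
runs that avoid $\Conf_+$, and Section~\ref{sec:chains} defines the distance.
Section~\ref{sec:worse} contains the counting argument, and
Section~\ref{sec:algo} the algorithm.

\subsection{Deleting Cycles}\label{sec:delete}

Call a run \emph{descending} if none of its configurations is above an earlier
one. Deleting a cycle from such a run can only raise the later counter values.
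We delete just those cycles whose weight is a multiple of a given number~$W$.

\begin{lemma}\label{lem:delete}
Let $W\ge1$, and let $c_0,\ldots,c_m$ be a run such that $c_1,\ldots,c_m$ is
descending. Then there is a run $d_0,\ldots,d_k$ with $k\le m$ such that
\begin{enumerate}
\item $d_0=c_0$, $d_k\ge c_m$ and $d_k\equiv_W c_m$;
\item $d_1,\ldots,d_k$ lie in pairwise distinct classes of $\equiv_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j_0=0$. While $j_h<m$, let $j_{h+1}$ be the last position $j$ with
$c_j\equiv_W c_{j_h+1}$. This ends with $j_k=m$ for some $k\le m$. Keep the
transitions that leave positions $j_0,\ldots,j_{k-1}$ and delete the others.
Each deleted piece leads from $c_{j_h+1}$ to $c_{j_{h+1}}$, so it is a
possibly empty cycle whose weight is a non-positive multiple of~$W$. By
induction on $h$, the kept transitions give a run from $d_0=c_0$ with
$d_h\ge c_{j_h}$ and $d_h\equiv_W c_{j_h}$. Item~2 holds because each of
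$j_1<\cdots<j_k$ is the last position at which its class occurs.
\end{proof}

\begin{corollary}\label{cor:desc}
If no configuration of a run, except possibly the last, lies in $\Conf_+$,
then the run is descending.
\end{corollary}

\begin{proof}
Otherwise take a shortest infix $c_0,\ldots,c_m$ that is not descending. Then
$c_m$ is above $c_0$, and $c_1,\ldots,c_m$ is descending.
Lemma~\ref{lem:delete} with $W=1$ gives a run of length at most $|Q|$ from
$c_0$ to a configuration above it. So $c_0\in\Conf_+$, a contradiction.
\end{proof}

\subsection{Chains and Distances}\label{sec:chains}

A configuration $(q,x)\in\Conf_+$ is a \emph{stop} if the run from it along
$\gamma_q$ is not valid. Otherwise we say that it can be \emph{pumped} to
$(q,x+W_q)$. A forbidden configuration and one of the at most $|Q|+1$
positions on $\gamma_q$ determine at most one stop. Hence each state has fewer
than $N$ stops.

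A configuration in $\Conf_+$ is \emph{free} if it can be pumped forever. Every
other configuration in $\Conf_+$ arrives at a stop after zero or more pumps,
and those that arrive at the same stop form a \emph{chain}. The counter values
of a chain with state $q$ form a finite arithmetic progression of difference
$W_q$, with the stop at the top. There are fewer than $N$ chains per state,
and fewer than $N^2$ in all. In particular:
\begin{equation}\label{eq:few}
\text{the chains with state $q$ together meet fewer than $N$ residue classes
modulo $W_q$.}
\end{equation}

A \emph{step} is a valid run of length one. A \emph{route} from $c$ is a
finite sequence of steps and pumps that starts at $c$ and ends at the first
free configuration it meets. Its \emph{cost} is its number of steps; pumps are
not charged. The \emph{distance} $\dist(c)$ is the least cost of a route
from~$c$, or $\infty$ if there is none. A route of least cost is
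\emph{optimal}. We call $d$ \emph{worse} than $c$ if $\dist(d)>\dist(c)$.

The configurations of distance $0$ are exactly the free ones. Along an optimal
route each step lowers the distance by one and each pump preserves it. Also,
since a member of a chain can be pumped to any higher member,
\begin{equation}\label{eq:mono}
\text{if $c\le d$ lie in the same chain, then $\dist(c)\le\dist(d)$.}
\end{equation}

\begin{proposition}\label{prop:unb}
The configuration $(s,0)$ is unbounded if and only if $\dist(s,0)<\infty$.
\end{proposition}

The proof is in Appendix~\ref{app:unb}.

\begin{example}\label{ex:main}
Take two states $s$ and $r$ with self-loops $\gamma_s$ and $\gamma_r$ of
weights $2$ and $3$, and a transition of weight $0$ from $s$ to $r$. Let
$F=\{(s,100),(r,200)\}$. The chains are $\{s\}\times\{0,2,\ldots,98\}$,
$\{r\}\times\{2,5,\ldots,197\}$ and the two singletons in $F$. All other
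configurations are free. We have $\dist(s,0)=1$: pump to $(s,96)$ and step to
$(r,96)$. Pumping once more would be fatal, as $\dist(s,98)=\infty$.
\end{example}

\subsection{Counting Worse Configurations}\label{sec:worse}

For $c=(q,x)$ of finite distance and $W\ge1$, define
\[
Y_W(c):=\{\,y>x : y\equiv x\ (\mathrm{mod}\ W),\ \text{and $(q,y)$ is valid
and worse than $c$}\,\}.
\]
A \emph{$W$-block} is a set of the form $\{y,y+W,\ldots,y+(N-1)W\}$. Let
$b_W(c)\in\NN\cup\{\infty\}$ be the number of $W$-blocks contained in
$Y_W(c)$. Blocks may overlap, and each integer lies in at most $N$ of them.

\begin{example}
In Example~\ref{ex:main} we have $Y_2(s,0)=\{98\}$ and
$Y_1(s,1)=\{2,4,\ldots,98\}$. If $100$ is replaced by $2^k$, the latter set
becomes exponentially large, but it still contains no $1$-block.
\end{example}

We show that $b_W(c)$ is small for every $W$, by following an optimal route.
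First we cross a part of the route that lies outside $\Conf_+$.

\begin{lemma}\label{lem:steps}
Suppose that a section of an optimal route leads from $c$ to $c'$, consists of
$m\ge0$ steps, and has no internal configuration in $\Conf_+$. Then for every
$W\ge1$ there is an integer $\delta$ such that $y+\delta\in Y_W(c')$ for all
but at most $|F|$ values $y\in Y_W(c)$.
\end{lemma}

\begin{proof}
Write $c=(q,x)$ and $c'=(q',x')$. By Corollary~\ref{cor:desc},
Lemma~\ref{lem:delete} applies to the section. Let $d_0,\ldots,d_k$ be the run
it provides and $\delta$ the weight of that run. Then $x+\delta\ge x'$ and
$x+\delta\equiv x'\pmod W$.

Given $y\in Y_W(c)$, raise all counter values of this run by $y-x$, a positive
multiple of~$W$. The raised run starts in the valid configuration $(q,y)$. A
forbidden configuration is $\equiv_W$-equivalent to at most one of
$d_1,\ldots,d_k$, so it lies on the raised run for at most one~$y$. For every
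remaining $y$ the raised run is valid, and therefore
\[ \dist(q',y+\delta)\ \ge\ \dist(q,y)-k\ >\ \dist(c)-m\ =\ \dist(c'). \]
As $y+\delta>x'$ and $y+\delta\equiv x'\pmod W$, we get
$y+\delta\in Y_W(c')$.
\end{proof}

Next we cross a chain. Its difference $W_q$ may be unrelated to $W$, and the
following observation is the reason for counting blocks rather than single
values.

\begin{lemma}\label{lem:block}
Let $B\subseteq x+W\ZZ$ be a $W$-block such that $(q,y)$ lies in some chain
for every $y\in B$. Then some element of $B$ is congruent to $x$ modulo $W_q$.
\end{lemma}

\begin{proof}
By~\eqref{eq:few}, two of the $N$ elements of $B$ are congruent modulo $W_q$.
So $W_q$ divides $kW$ for some $0<k<N$. Modulo $W_q$, the progression $x+W\ZZ$
therefore has period $k$, and $B$ contains $k$ consecutive terms of it.
\end{proof}

\begin{lemma}\label{lem:chain}
If $c$ and $c'$ lie in the same chain and $\dist(c')\le\dist(c)<\infty$, then
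$b_W(c)\le b_W(c')+N^2$ for every $W\ge1$.
\end{lemma}

\begin{proof}
Write $c=(q,x)$ and $c'=(q,x')$. Since $W_q$ divides $x'-x$, there is a least
$i\ge0$ with $iW_q\equiv x'-x\pmod W$. By minimality, the numbers $jW_q$ with
$0\le j<i$ are distinct modulo~$W$. For $y\in Y_W(c)$, try to pump $(q,y)$
exactly $i$ times. This fails only if $y+jW_q=u$ for some stop $(q,u)$ and
some $0\le j<i$. In that case $jW_q\equiv u-x\pmod W$, so $u$ determines $j$
and hence~$y$. Thus pumping fails for fewer than $N$ values $y$, and these lie
in fewer than $N^2$ blocks.

Take any other $W$-block in $Y_W(c)$, and let $B$ be its translate by $iW_q$.
It suffices to show that $B\subseteq Y_W(c')$. We have $B\subseteq x'+W\ZZ$,
and all elements of $B$ exceed~$x$. Pumping does not lower the distance, so
every configuration in $\{q\}\times B$ is valid and worse than~$c'$. It
remains to see that all elements of $B$ exceed $x'$.

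The configurations in $\{q\}\times B$ belong to $\Conf_+$ and are not free. By
Lemma~\ref{lem:block}, some $z\in B$ is congruent to $x'$ modulo $W_q$. If
$z\le x'$, then $(q,z)$ lies between $c$ and $c'$ in their chain, and
by~\eqref{eq:mono} it is not worse than $c'$. Hence $z>x'$. Finally
$x'\notin B$, because $c'$ is not worse than itself. As $B$ consists of
consecutive terms of $x'+W\ZZ$, all of $B$ exceeds~$x'$.
\end{proof}

\begin{proposition}\label{prop:blocks}
If $c\in\Conf_+$ has finite distance, then $b_W(c)\le 2N^4$ for every $W\ge1$.
\end{proposition}

\begin{proof}
We show by induction on $\ell$ that $b_W(c)\le2N^2\ell$ if some optimal route
from $c$ visits at most $\ell$ chains. This suffices, as there are fewer than
$N^2$ chains.

If $c=(q,x)$ is free, then $b_W(c)=0$. Indeed, by Lemma~\ref{lem:block} a
block in $Y_W(c)$ would contain some $z>x$ with $z\equiv x\pmod{W_q}$, and
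then $(q,z)$ would be free and so not worse than~$c$. This covers the case
$\ell=0$.

Otherwise, let $c'$ be the last configuration of the route in the chain
of~$c$, and let $c''$ be the next configuration of the route in $\Conf_+$. It
exists because the route ends in a free configuration. A pump from $c'$ would
stay in the chain, so the section from $c'$ to $c''$ consists of steps. The
exceptional values in Lemma~\ref{lem:steps} lie in at most $|F|N\le N^2$
blocks. Hence Lemmas~\ref{lem:chain} and~\ref{lem:steps} give
\[ b_W(c)\ \le\ b_W(c')+N^2\ \le\ b_W(c'')+2N^2 . \]
The route from $c''$ onwards is optimal and visits at most $\ell-1$ chains,
which completes the induction.
\end{proof}

We now return from blocks to single values. Put $K:=3N^4$.

\begin{proposition}\label{prop:key}
Let $c$ have finite distance. Then there is a state $r\in Q_+$ such that
$Y_1(c)$ meets fewer than $2N$ residue classes modulo $W_r$, and
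$|Y_{W_r}(c)|<K$. If $c\in\Conf_+$, then $r$ can be taken to be the state
of~$c$.
\end{proposition}

\begin{proof}
Let $e$ be the first configuration in $\Conf_+$ on an optimal route from $c$,
and let $r$ be its state. Lemma~\ref{lem:steps} applies to the section from
$c$ to~$e$.

For $y\in Y_1(e)$, the configuration $(r,y)$ belongs to $\Conf_+$ and is not
free, so it lies in a chain. By~\eqref{eq:few} and Lemma~\ref{lem:steps} with
$W=1$, the set $Y_1(c)$ meets fewer than $N+|F|<2N$ classes modulo $W_r$.

Now let $W=W_r$ and $y\in Y_W(e)$. By~\eqref{eq:mono}, the values above $y$ in
the chain of $(r,y)$ also belong to $Y_W(e)$. So $y$ is the least element of a
block in $Y_W(e)$, unless it is one of the $N-1$ highest values of its chain.
Hence $|Y_W(e)|\le b_W(e)+N^2$. Proposition~\ref{prop:blocks} and
Lemma~\ref{lem:steps} give $|Y_W(c)|\le2N^4+N^2+|F|<K$.
\end{proof}

\subsection{Pruning and the Forward Search}\label{sec:algo}

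Proposition~\ref{prop:key} suggests a pruning rule that does not mention
distances. Let $S$ be a finite set of valid configurations. Define $\prune(S)$
to be the set of those $(q,x)\in S$ such that, for some $r\in Q_+$, the set
$\{y>x:(q,y)\in S\}$
\begin{itemize}
\item meets fewer than $2N$ residue classes modulo $W_r$, and
\item has fewer than $K$ elements congruent to $x$ modulo $W_r$.
\end{itemize}
Put $M:=2N^3K$ and $L:=(N^2M+1)(M+1)$.

\begin{lemma}\label{lem:prune}
We have $|\prune(S)|\le M$. If $c\in S$ has finite distance and every
configuration of $S$ above $c$ is worse than $c$, then $c\in\prune(S)$.
\end{lemma}

\begin{proof}
Fix $q$ and $r$, and consider the values $x$ that pass the two tests. The
first test, applied to the least of them, shows that they meet at most $2N$
classes modulo $W_r$. The second, applied to the least in each class, shows
that a class holds at most $K$ of them. There are fewer than $N^2$ pairs
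$(q,r)$, which gives the bound. The second claim is immediate from
Proposition~\ref{prop:key}.
\end{proof}

The same lemma bounds the number of rounds that the search needs.

\begin{lemma}\label{lem:length}
Every finite distance is less than $L$.
\end{lemma}

\begin{proof}
Take an optimal route of cost $n$, and let $a_1,\ldots,a_n$ be the
configurations from which it takes its steps. Their distances are
$n,n-1,\ldots,1$. Suppose that $A$ is a set of these configurations in which
$a_i$ is worse than $a_j$ whenever $a_i$ is above $a_j$. Then $\prune(A)=A$
and $|A|\le M$, by Lemma~\ref{lem:prune}.

By~\eqref{eq:mono}, this applies to the set of $a_i$ in any one chain. So at
most $N^2M$ of the $a_i$ lie in $\Conf_+$, and the others form at most
$N^2M+1$ stretches of consecutive terms. Since pumps end in $\Conf_+$, each
stretch is a run. It is descending by Corollary~\ref{cor:desc}, so within it a
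configuration above another comes earlier and is worse. Thus each stretch has
at most $M$ terms, and $n\le N^2M+(N^2M+1)M<L$.
\end{proof}

\paragraph{The Algorithm.}
Start with $S=\{(s,0)\}$ and perform the following round $L$ times.
\begin{enumerate}
\item If $S$ contains a free configuration, halt and answer ``unbounded''.
\item For each $c\in S\cap\Conf_+$, add to $S$ those of the $K$ highest
members of the chain of $c$ that lie above~$c$.
\item Replace $S$ by the set of configurations reachable from $S$ in exactly
one step.
\item Replace $S$ by $\prune(S)$.
\end{enumerate}
If all $L$ rounds are completed, answer ``bounded''.

\begin{theorem}\label{thm:main}
For 1-VASS with disequality tests, both the Unboundedness Problem and the
Coverability Problem can be decided in polynomial time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:red}, it suffices to show that the algorithm is correct and
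runs in polynomial time.

Every configuration placed in $S$ is reachable from $(s,0)$, so the answer
``unbounded'' is always right. Conversely, let $(s,0)$ be unbounded. Then
$\dist(s,0)<L$ by Proposition~\ref{prop:unb} and Lemma~\ref{lem:length}. We
show that every completed round lowers the least distance in $S$. It follows
that Item~1 halts the algorithm within $L$ rounds.

Let $c=(q,x)\in S$ have the least distance $n$, where $0<n<\infty$. If
$c\notin\Conf_+$, put $c'=c$. Otherwise let $c'\ge c$ be the highest member of
the chain of $c$ that has distance~$n$. By~\eqref{eq:mono}, the members above
$c'$ are worse than $c'$, so their values lie in $Y_{W_q}(c')$. By
Proposition~\ref{prop:key} there are fewer than $K$ of them. In both cases,
then, $c'\in S$ after Item~2, and an optimal route from $c'$ cannot begin with
a pump. So after Item~3 the set $S$ contains a configuration of distance
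$n-1$. Among the configurations of least distance in this set, take one with
the largest counter value. By Lemma~\ref{lem:prune} it survives Item~4.

For the running time, we first compute the cycles $\gamma_q$ by
Lemma~\ref{lem:cycles} and list the stops. Given $(q,x)\in\Conf_+$, we look
for the least stop $(q,u)$ with $u\ge x$ and $u\equiv x\pmod{W_q}$. If there
is none, then $(q,x)$ is free. Otherwise Item~2 adds the configurations
$(q,u-jW_q)$ with $0\le j<K$ that lie above $(q,x)$. Each round begins with
$|S|\le M$, so $S$ always has polynomial size. No counter value in $S$ exceeds
the largest value of a stop (or $0$, if there is none) by more than $L$ times
the largest absolute weight. So all numbers have polynomially many bits.
\end{proof}

\section{Conclusion}

We have reproved the main theorem of~\cite{ACPSW} by showing that a pruned
forward search finds a witness of unboundedness whenever there is one. The
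only substantial estimate is Proposition~\ref{prop:blocks}, and we have not
tried to optimise the polynomials. We have not revisited the other result
of~\cite{ACPSW}, the $\mathrm{NC}^2$ bound for 1-VASS without tests. Our
argument freely replaces a run by one that ends higher, so it does not apply
to reachability of a given configuration, for which see~\cite{CLSW}.

\appendix

\section{Proof of Lemma~\ref{lem:red}}\label{app:red}

If the graph $(Q,\Delta)$ has no path from $s$ to $t$, output a fixed negative
instance. Otherwise delete every state that has no path to $t$. Add a state
$t'$ with no forbidden values, a transition of weight $0$ from $t$ to $t'$,
and a self-loop of weight $1$ on $t'$.

A valid run from $(s,0)$ to state $t$ uses no deleted state, and it can be
continued forever in~$t'$. Conversely, let $(s,0)$ be unbounded in the new
system. If it reaches $t'$, it does so through~$t$. If not, it reaches
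arbitrarily large counter values in some original state $q$. From a large
enough value, a fixed path from $q$ to $t$ keeps the counter non-negative and
above all forbidden values, so it gives a valid run. \qed

\section{Proof of Lemma~\ref{lem:cycles}}\label{app:cycles}

Fix $(q,x)$. For $0\le k\le|Q|$ and $p\in Q$, let $v_k(p)$ be the largest
counter value with which a run of length $k$ from $(q,x)$ ends in $p$, or
$-\infty$ if there is no such run. Runs need not be valid, so $v_{k+1}(p')$ is
the largest non-negative number among the $v_k(p)+w(p,p')$ with
$(p,p')\in\Delta$, or $-\infty$ if there is none. We can thus test in
polynomial time whether $v_k(q)>x$ for some $k\le|Q|$, and recover a
witnessing run. Success of the test is monotone in $x$. If it succeeds for any
$x$, it succeeds when $x$ is $|Q|$ times the largest absolute weight. Binary
search therefore decides whether $q\in Q_+$ and finds $\theta_q$ and
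$\gamma_q$. \qed

\section{Proof of Proposition~\ref{prop:unb}}\label{app:unb}

A route expands into a valid run to a free configuration, and a free
configuration is unbounded. Conversely, let $(s,0)$ be unbounded. By K\"onig's
lemma there is an infinite valid run from $(s,0)$ whose configurations are
pairwise distinct. Some state occurs on it with arbitrarily large counter
values, so no tail of the run is descending. By Corollary~\ref{cor:desc}, the
run visits infinitely many configurations of $\Conf_+$. Only finitely many of
these lie in chains, so one of them is free. The prefix up to the first free
configuration is a route from $(s,0)$. \qed

\end{document}
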